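\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=135truemm,textheight=200truemm]{geometry}
\usepackage{hyperref}

\title{Stably non-displaceable sets are superheavy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\tHam}{\widetilde{\mathrm{Ham}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
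\newcommand{\FF}{\mathbb{F}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\MS}{\mathrm{SS}}
\newcommand{\RS}{\mathrm{RS}}

\begin{document}

\maketitle

\begin{abstract}
Partial symplectic quasi-states are a standard tool for proving that subsets of a symplectic manifold are non-displaceable.
In this paper we prove a converse.
If $Y$ is a compact subset of an arbitrary symplectic manifold $M$ and $Y\times\TT^2$ is non-displaceable in $M\times T^*\TT^2$, then $Y$ is superheavy for a partial symplectic quasi-state induced by a partial quasi-morphism.
The construction uses no Floer theory.
Allowing tori of all dimensions, we obtain a partial quasi-state whose heavy sets are exactly the sets stably non-displaceable from $Y$.
As applications, we prove a strong form of the conjecture of Kawasaki and Orita on non-displaceable fibers in cotangent bundles, and we determine all non-displaceable fibers of the Euler, Lagrange, Kovalevskaya and Clebsch tops and of the C.~Neumann problem.
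\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Backgrounds}

Throughout, $(M,\omega)$ is a connected symplectic manifold without boundary, possibly non-compact, and $\Ham(M)$ is its group of compactly supported Hamiltonian diffeomorphisms.
We say that a compact set $Y\subset M$ is \textit{displaceable from} a closed set $X$ if $\psi(Y)\cap X=\emptyset$ for some $\psi\in\Ham(M)$.
When $X=Y$ we just say that $Y$ is \textit{displaceable}.
By a \textit{moment map} we mean a smooth map $\Phi\colon M\to\RR^m$ whose components Poisson commute.

Fibers of moment maps are often singular, so Lagrangian Floer theory does not apply to them directly.
Entov and Polterovich \cite{EP06} nevertheless proved that every moment map on a closed symplectic manifold has a non-displaceable fiber.
For this purpose they extracted from Floer theory a functional on the space $C_c(M)$ of compactly supported continuous functions, called a partial symplectic quasi-state (see Definition \ref{def:psqs}).
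It detects non-displaceability in the following way.

\begin{definition}[\cite{EP09}]
Given a partial symplectic quasi-state $\zeta$, we call a compact set $X\subset M$ \textit{$\zeta$-heavy} if $\zeta(H)\geq\min_XH$ for all $H\in C_c(M)$, and \textit{$\zeta$-superheavy} if $\zeta(H)\leq\max_XH$ for all $H\in C_c(M)$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.4]{EP09}}]\label{thm:EP}
Superheaviness implies heaviness.
A $\zeta$-heavy set can be displaced neither from itself nor from a $\zeta$-superheavy set.
\end{theorem}

This paper asks whether the method is complete, that is, whether Theorem \ref{thm:EP} has a converse.
A literal converse fails because of volume.
For example, in a two-sphere of area $1$, the union of two disjoint closed disks of area $1/3$ is non-displaceable, but the axioms show that it is heavy for no $\zeta$.
Such examples are usually excluded by stabilization.
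Let $\TT^k=(\RR/\ZZ)^k$, and identify $\TT^k$ with the zero-section of $T^*\TT^k$.

\begin{definition}\label{def:stable}
A compact set $Y\subset M$ is \textit{stably non-displaceable from} a closed set $X$ if, for every $k\geq0$, the set $Y\times\TT^k$ is non-displaceable from $X\times\TT^k$ in $M\times T^*\TT^k$.
When $X=Y$ we call $Y$ \textit{stably non-displaceable}.
\end{definition}

In \cite{EP09} the term refers to the case $k=1$ only.
The Floer-theoretic heavy sets of that paper satisfy the condition for all $k$, because products of heavy sets are heavy and a meridian of the two-torus is heavy.

Polterovich \cite{P98} used stable non-displaceability to bound Hofer's norm from below.
Kawasaki \cite{Ka} combined this with a conjectural form of Bavard duality and suggested that stably non-displaceable sets should give rise to partial quasi-morphisms.
However, the known constructions in dimension greater than two start from a non-vanishing homology theory, such as Hamiltonian Floer homology \cite{EP06,FOOO}, Lagrangian Floer homology \cite{MVZ}, or sheaf cohomology \cite{As}.
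The characterizations of heaviness by Mak, Sun, and Varolgunes \cite{MSV} and by Asano \cite{As} are stated inside these theories as well.

The same difficulty appears in the study of spinning tops by Kawasaki and Orita \cite{KO}.
They found one superheavy fiber for each of several classical integrable systems.
They conjectured that a moment map on a cotangent bundle has infinitely many non-displaceable fibers if its first component has compact sublevel sets.
They reduced this conjecture to the existence of partial symplectic quasi-states for which large sphere bundles are superheavy, and left that existence open.

\subsection{Main results}\label{sec:main}

Our first result is a converse of Theorem \ref{thm:EP}.
It requires no assumption on $M$ and no regularity of $Y$.
Partial quasi-morphisms are recalled in Definition \ref{def:pqm}.

\begin{theorem}\label{thm:main}
Let $Y\subset M$ be a compact set such that $Y\times\TT^2$ is non-displaceable in $M\times T^*\TT^2$.
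Then there exists a partial symplectic quasi-state $\zeta$ on $M$, induced by a partial quasi-morphism, with the following properties.
\begin{enumerate}
\item $Y$ is $\zeta$-superheavy.
\item Every compact set $X\subset M$ such that $Y\times\TT^2$ is non-displaceable from $X\times\TT^2$ is $\zeta$-heavy.
\end{enumerate}
\end{theorem}

We do not know whether $\TT^2$ can be replaced by a circle (see Remark \ref{rem:onecircle}).
If we allow tori of all dimensions, then we can describe the resulting quasi-state exactly.
For a moment map $\Phi\colon M\to\RR^m$, we set
\begin{align*}
\Sigma_Y(\Phi)&=\{\,y\in\RR^m\mid Y\text{ is stably non-displaceable from }\Phi^{-1}(y)\,\},\\
\Sigma(\Phi)&=\{\,y\in\RR^m\mid \Phi^{-1}(y)\text{ is stably non-displaceable}\,\},
\end{align*}
where the second notation is used only for proper $\Phi$.
We call $\Phi$ \textit{complete} if the Hamiltonian flows of its components exist for all time.
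Proper moment maps and compactly supported moment maps are complete.

\begin{theorem}\label{thm:exact}
Let $Y\subset M$ be a stably non-displaceable compact set.
Then there exists a partial symplectic quasi-state $\zeta_Y$ on $M$, induced by a partial quasi-morphism, for which $Y$ is superheavy.
It has the following properties.
\begin{enumerate}
\item A compact set $X$ is $\zeta_Y$-heavy if and only if $Y$ is stably non-displaceable from $X$.
\item For every complete moment map $\Phi\colon M\to\RR^m$, the set $\Sigma_Y(\Phi)$ is compact and non-empty, and
\begin{equation}\label{eq:formula}
\zeta_Y(f\circ\Phi)=\max_{\Sigma_Y(\Phi)}f
\end{equation}
for every smooth $f\colon\RR^m\to\RR$ such that $f\circ\Phi$ has compact support.
\end{enumerate}
\end{theorem}

In particular, for smooth $H$, the number $\zeta_Y(H)$ is the highest value of $H$ from whose level set $Y$ cannot be stably displaced.

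We state three consequences.
The first says that Theorem \ref{thm:EP} accounts for every stable intersection phenomenon.

\begin{corollary}\label{cor:iff}
Let $X,Y\subset M$ be compact.
Then $Y$ is stably non-displaceable from $X$ if and only if, for every $k$, there is a partial symplectic quasi-state on $M\times T^*\TT^k$ for which $Y\times\TT^k$ is superheavy and $X\times\TT^k$ is heavy.
\end{corollary}

The second says that stable displaceability can be checked fiber by fiber.
The analogous statement for the vanishing of relative symplectic cohomology follows from the Mayer--Vietoris theorem of Varolgunes \cite{Va}.
Here the conclusion is the existence of a displacing isotopy.

\begin{corollary}\label{cor:local}
Let $\Phi\colon M\to\RR^m$ be a proper moment map and $B\subset\RR^m$ a compact set.
If every fiber of $\Phi$ over $B$ is stably displaceable, then so is $\Phi^{-1}(B)$.
\end{corollary}

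The third says that on a closed manifold one quasi-state detects all stably non-displaceable sets at once.

\begin{corollary}\label{cor:closed}
Every closed symplectic manifold $M$ carries a partial symplectic quasi-state $\zeta_M$ whose heavy sets are exactly the stably non-displaceable compact sets.
A compact set is $\zeta_M$-superheavy if and only if it intersects all of them.
\end{corollary}

We prove these results in Section \ref{sec:proofs}.
The proofs are elementary, except that Corollary \ref{cor:closed} uses the known non-displaceability of $M\times\TT^k$.
In place of a spectral invariant we use the infimum, over all isotopies in a homotopy class, of the time integral of the maximum of the Hamiltonian on the moving set $Y$.
This number is subadditive for formal reasons.
One stabilizing circle bounds it from below, and the other one yields the vanishing axiom.

The lower bound is a relative version of Polterovich's suspension argument \cite{P98}.
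Measuring a Hamiltonian only on a moving subset is an idea from Usher's work \cite{Us} on the Chekanov--Hofer distance.
In contact geometry, invariants have similarly been defined from the absence of positive loops by Eliashberg and Polterovich \cite{ElP} and by Allais and Arlove \cite{AA}.

Now we turn to cotangent bundles.
Let $N$ be a closed connected manifold of positive dimension and $\widetilde N$ its universal cover.
For $u\in C^\infty(\widetilde N)$, let $K_u\subset T^*N$ denote the closure of the projection of the graph of $du$.
For example, $K_0$ is the zero-section $0_N$.

\begin{theorem}\label{thm:cot}
Let $\Phi\colon T^*N\to\RR^m$ be a proper moment map, and assume that $K_u$ is compact.
Then $\Sigma(\Phi)$ is closed and has an unbounded connected component which intersects $\Phi(K_u)$.
\end{theorem}

We prove Theorem \ref{thm:cot} in Section \ref{sec:cot}, by combining Corollary \ref{cor:local} with a short argument from microlocal sheaf theory.

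\section{Applications}

In this section, $\Phi\colon T^*N\to\RR^m$ is a moment map whose first component $H=\Phi_1$ has compact sublevel sets.
In particular, $\Phi$ is proper.

\subsection{Fibers above Ma\~n\'e's critical value}

We set
\[
c_{\mathrm{u}}(H)=\inf_{u\in C^\infty(\widetilde N)}\ \sup_{K_u}H.
\]
This number lies between $\min H$ and $\max_{0_N}H$.
If $H$ is fiberwise strictly convex and superlinear, then it is Ma\~n\'e's critical value of the universal cover \cite{CIPP}.
Non-displaceability of whole energy levels above this value was studied by Cieliebak, Frauenfelder, and Paternain \cite{CFP}.
We find a single non-displaceable fiber in each of these levels.

\begin{corollary}\label{cor:levels}
For every $h\geq c_{\mathrm{u}}(H)$, the level set $H^{-1}(h)$ contains a stably non-displaceable fiber of $\Phi$.
This fiber is superheavy for some partial symplectic quasi-state.
\end{corollary}

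\begin{proof}
Let $h>c_{\mathrm{u}}(H)$ and choose $u$ with $\sup_{K_u}H<h$.
The component given by Theorem \ref{thm:cot} contains a point whose first coordinate is less than $h$.
The first coordinate is unbounded above on this component, since the sublevel sets of $H$ are compact.
Hence it takes the value $h$.
The case $h=c_{\mathrm{u}}(H)$ follows by taking a limit in the closed set $\Sigma(\Phi)$.
The last assertion is Theorem \ref{thm:main}.
\end{proof}

Following \cite{KO}, we say that $H$ satisfies \textit{condition $(\star)$} if, in addition, it attains its minimum on each cotangent fiber at the origin.
We then set $m_H=\max_{0_N}H$.
Since each $K_u$ meets every cotangent fiber, $c_{\mathrm{u}}(H)=m_H$.
Thus no level above $m_H$ is displaceable, which answers the question in \cite[Remark 2.6]{KO}.
A level below $m_H$ misses a cotangent fiber.
Therefore the following well-known fact shows that Corollary \ref{cor:levels} is sharp under condition $(\star)$.

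\begin{lemma}\label{lem:onto}
A compact set $X\subset T^*N$ which misses a cotangent fiber is displaceable.
\end{lemma}

\begin{proof}
The projection of $X$ is a proper closed subset of $N$, so some $f\in C^\infty(N)$ has no critical point on it.
For large $R$, the fiberwise translation by $R\,df$ displaces $X$.
We cut off its Hamiltonian away from the trace of $X$.
\end{proof}

\subsection{Classical integrable systems}

We now determine all non-displaceable fibers of the integrable systems in \cite[Section 2.2]{KO}, with the normalizations used there.
All of them satisfy condition $(\star)$.
In each case we exhibit a curve $y(h)$ such that every fiber in $H^{-1}(h)$ other than $\Phi^{-1}(y(h))$ is displaceable.
Corollary \ref{cor:levels} and Lemma \ref{lem:onto} then give
\begin{equation}\label{eq:list}
\Phi^{-1}(y)\text{ is non-displaceable}\iff y=y(h)\text{ for some }h\geq m_H.
\end{equation}
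Moreover, all these fibers are stably non-displaceable.
The fiber found in \cite{KO} is the endpoint $h=m_H$.

We write points of $T^*S^2\cong TS^2$ as $(q,v)\in\RR^3\times\RR^3$.

\begin{example}[Spherical pendulum]
Let $\Phi=(H,G)$, where $H=\frac12\|v\|^2+q_3$ and $G=q_1v_2-q_2v_1$.
Since $G$ vanishes over the north pole, Lemma \ref{lem:onto} shows that \eqref{eq:list} holds with $y(h)=(h,0)$ and $m_H=1$.
The non-displaceability of these fibers is due to Brendel, Kim, and Schlenk (see \cite[Remark 2.6]{KO}).
\end{example}

\begin{example}[C.~Neumann problem]
Let $0<a_1<a_2<a_3$ and $\Phi=(H,G)$, where
\[
H=\frac12\|v\|^2+\frac12\sum_i a_iq_i^2,\qquad
G=\frac12\sum_i a_iv_i^2+\frac12\|v\|^2\sum_i a_iq_i^2+\frac12\sum_i a_i^2q_i^2.
\]
Take $q\in S^2$ with $q_2=0$ and $q_1^2=(a_2-a_1)/(a_3-a_1)$.
Then $\sum a_iq_i^2=a_1+a_3-a_2$, and $\sum a_iv_i^2=a_2\|v\|^2$ for all $v\in T_qS^2$.
Also, $a_i^2=(a_1+a_3)a_i-a_1a_3$ for $i=1,3$.
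Hence $G=(a_1+a_3)H-a_1a_3/2$ over $q$.
By Lemma \ref{lem:onto}, \eqref{eq:list} holds with
\[
y(h)=\left(h,\ (a_1+a_3)h-\frac{a_1a_3}{2}\right),\qquad m_H=\frac{a_3}{2}.
\]
\end{example}

\subsubsection{Spinning tops}

On $T^*\SO(3)$, let $(\omega_1,\omega_2,\omega_3)$ be the angular velocity and $n=(n_1,n_2,n_3)$ the vertical unit vector, both written in the frame of the body.
For moments of inertia $I_1,I_2,I_3>0$ and a potential $U$, we set
\[
H=\frac12\sum_iI_i\omega_i^2+U(n),\qquad L_z=\sum_iI_in_i\omega_i.
\]
In each example below, $\Phi=(H,L_z,G)$ for an additional integral $G$.
The rotation of space by the angle $\pi$ about a horizontal axis induces a Hamiltonian diffeomorphism which changes the sign of $L_z$.
Hence all fibers with $L_z\neq0$ are displaceable.
By Lemma \ref{lem:onto}, it remains to find one position of the body over which the equations $H=h$ and $L_z=0$ determine $G$.

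\begin{example}[Lagrange top]
Let $I_1=I_2$, $U=cn_3$, and $G=I_3\omega_3$.
At $n=(0,0,1)$ we have $G=L_z$.
Thus \eqref{eq:list} holds with $y(h)=(h,0,0)$ and $m_H=|c|$.
\end{example}

\begin{example}[Kovalevskaya top]
Let $I_1=I_2=2I_3$, $U=an_1$, and
\[
G=\left|(\omega_1+\sqrt{-1}\,\omega_2)^2-\frac{2a}{I_1}(n_1+\sqrt{-1}\,n_2)\right|^2.
\]
At $n=(0,0,1)$, the equation $L_z=0$ gives $\omega_3=0$.
Then $H=\frac12I_1(\omega_1^2+\omega_2^2)$ and $G=(\omega_1^2+\omega_2^2)^2$.
Thus \eqref{eq:list} holds with
\[
y(h)=\left(h,\ 0,\ \frac{4h^2}{I_1^2}\right),\qquad m_H=|a|.
\]
\end{example}

\begin{example}[Euler top]\label{ex:Euler}
Let $I_1<I_2<I_3$, $U=0$, and $G=\frac12\sum I_i^2\omega_i^2$.
Set $\alpha=\sqrt{I_2/I_1-1}$ and $\beta=\sqrt{1-I_2/I_3}$.
Then
\[
2(G-I_2H)=(\beta I_3\omega_3+\alpha I_1\omega_1)(\beta I_3\omega_3-\alpha I_1\omega_1).
\]
If $n$ is proportional to $(\alpha,0,\beta)$, then the first factor is a multiple of $L_z$.
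Thus \eqref{eq:list} holds with $y(h)=(h,0,I_2h)$ and $m_H=0$.
\end{example}

\begin{example}[Clebsch top]
Let $I_1<I_2<I_3$ and
\[
U=\frac{1}{2I_1I_2I_3}\sum_iI_in_i^2,\qquad G=\frac12\sum_iI_i^2\omega_i^2-\frac12\sum_i\frac{n_i^2}{I_i}.
\]
Take $n$ as in Example \ref{ex:Euler}.
The kinetic part of $G-I_2H$ again vanishes when $L_z=0$.
Since $n_2=0$, the potential part equals $-(2I_1)^{-1}-(2I_3)^{-1}$.
Thus \eqref{eq:list} holds with
\[
y(h)=\left(h,\ 0,\ I_2h-\frac1{2I_1}-\frac1{2I_3}\right),\qquad m_H=\frac1{2I_1I_2}.
\]
\end{example}

\subsection{On the conjecture of Kawasaki and Orita}

Corollary \ref{cor:levels} settles both \cite[Conjecture 2.14]{KO} and the hypothesis of \cite[Proposition 2.13]{KO}.

\begin{corollary}\label{cor:KO}
\begin{enumerate}
\item Every moment map on $T^*N$ whose first component has compact sublevel sets has uncountably many non-displaceable fibers.
\item For every Riemannian metric on $N$ and every $R>0$, the sphere bundle $\{\|p\|=R\}$ is superheavy for some partial symplectic quasi-state on $T^*N$.
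\end{enumerate}
\end{corollary}

\begin{proof}
Assertion (i) is immediate.
For (ii), take $\Phi=H=\|p\|^2$, for which $c_{\mathrm{u}}(H)=0$.
\end{proof}

\begin{remark}
Sun, Uljarevi\'c, and Varolgunes \cite{SUV} proved that a proper moment map on a Liouville manifold with non-zero symplectic cohomology has a non-displaceable fiber.
Although they do not state it, their results applied to sphere bundles also give non-displaceable fibers arbitrarily far from $0_N$, and hence the infinitude asked for in the conjecture.
Theorem \ref{thm:cot} and Corollary \ref{cor:levels} add the connectedness, the energy threshold, and the quasi-states.
\end{remark}

\section{Preliminaries}

In this section we fix conventions and recall the axioms to be verified.
Then we introduce the group on which our invariant is defined.

\subsection{Conventions and notation}

Let $(W,\omega)$ be a symplectic manifold.
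For a smooth function $H\colon[0,1]\times W\to\RR$ we use the sign convention $\iota_{X_{H_t}}\omega=-dH_t$.
We call $H$ \textit{complete} if $X_{H_t}$ generates an isotopy $\{\varphi_H^t\}_{t\in[0,1]}$ of diffeomorphisms, and then we write $\varphi_H=\varphi_H^1$.
The set $\supp H\subset W$ is the closure of the union of the supports of the functions $H_t$.
If a complete Hamiltonian moves a compact set off a closed set, then so does a compactly supported one, obtained by a cut-off.

On $T^*\TT^k$ we use coordinates $(\theta,r)\in\TT^k\times\RR^k$ and the form $dr\wedge d\theta$.
We set $\widehat M_k=M\times T^*\TT^k$.
Let $\tHam(M)$ be the universal cover of $\Ham(M)$, and $\tilde\varphi_H$ the element generated by a compactly supported $H$.
Let $\langle H\rangle$ be the mean value of $H$ over $[0,1]\times M$ if $M$ is closed, and $0$ otherwise.

\subsection{Partial symplectic quasi-states}

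We use the axioms of \cite{EP06} in the form given for open manifolds in \cite{KO}.

\begin{definition}\label{def:psqs}
A map $\zeta\colon C_c(M)\to\RR$ is a \textit{partial symplectic quasi-state} if it has the following properties.
\begin{description}
\item[Normalization] For some non-empty compact set $K_\zeta$, the condition $H|_{K_\zeta}\equiv a$ implies $\zeta(H)=a$.
\item[Stability] $\zeta(F)-\zeta(G)\leq\max_M(F-G)$.
\item[Semi-homogeneity] $\zeta(sH)=s\zeta(H)$ for $s>0$.
\item[Hamiltonian Invariance] $\zeta(H\circ\psi)=\zeta(H)$ for $\psi\in\Ham(M)$.
\item[Vanishing] $\zeta(H)=0$ if $\supp H$ is displaceable.
\item[Quasi-subadditivity] $\zeta(F+G)\leq\zeta(F)+\zeta(G)$ if $F$ and $G$ are smooth and $\{F,G\}=0$.
\end{description}
\end{definition}

\begin{definition}[{cf.\ \cite{EP06,FOOO}}]\label{def:pqm}
A map $\mu\colon\tHam(M)\to\RR$ is a \textit{partial quasi-morphism} if it has the following properties.
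\begin{description}
\item[Semi-homogeneity] $\mu(\phi^n)=n\mu(\phi)$ for integers $n\geq0$.
\item[Invariance] $\mu$ is constant on conjugacy classes.
\item[Stability] $\mu(\tilde\varphi_F)-\mu(\tilde\varphi_G)\leq\int_0^1\max_M(F_t-G_t)\,dt$ if $\langle F\rangle=\langle G\rangle$.
\item[Calabi Property] $\mu(\tilde\varphi_H)=-\langle H\rangle$ if $\supp H$ is displaceable.
\item[Controlled Quasi-additivity] For every displaceable compact set $A$ there is $C>0$ such that
$|\mu(\phi\psi)-\mu(\phi)-\mu(\psi)|\leq Cn$
whenever $\phi$ or $\psi$ is a product of $n$ conjugates of elements $\tilde\varphi_H$ with $\supp H\subset A$.
\end{description}
We say that $\mu$ \textit{induces} $\zeta$ if $\zeta(H)=\mu(\tilde\varphi_H)+\langle H\rangle$ for all $H\in C_c^\infty(M)$.
\end{definition}

\subsection{Hamiltonian families}

We need homotopy classes of Hamiltonian isotopies with no condition on supports, and we need to keep track of additive constants.

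\begin{definition}
Let $B$ be a manifold, possibly with corners.
A \textit{Hamiltonian family} on $W$ over $B$ is a pair $(g,\alpha)$.
Here $g\colon B\times W\to W$ is a smooth family of diffeomorphisms $g_b$, and $\alpha$ is a one-form on $B\times W$ which vanishes on $TW$ and satisfies
\begin{equation}\label{eq:family}
g^*\omega=\omega+d\alpha.
\end{equation}
\end{definition}

Hamiltonian families can be pulled back along smooth maps $B'\to B$.
They form a group under
\[
(g,\alpha)(h,\beta)=(gh,\ \hat h^*\alpha+\beta),\qquad\text{where }\hat h(b,x)=(b,h_b(x)).
\]

A \textit{path} is a family $(g,a_t\,dt)$ over $[0,1]$ with $g_0=\id$.
We call $a_t$ its \textit{density}.
In this case \eqref{eq:family} says that $g_t=\varphi_H^t$ for the Hamiltonian determined by $a_t=H_t\circ g_t$.
Thus paths are the same as complete Hamiltonians.
By the product rule,
\begin{equation}\label{eq:density}
(\varphi_G^t)^{-1}\varphi_F^t\quad\text{has density}\quad(F_t-G_t)\circ\varphi_F^t.
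\end{equation}

A \textit{homotopy} of paths is a family over $[0,1]^2$, with coordinates $(t,s)$, such that $g_{0,s}=\id$ and the pull-backs of $\alpha$ to $\{t=0\}$ and $\{t=1\}$ vanish.
In particular, $g_{1,s}$ is independent of $s$.
Products and inverses of homotopies are homotopies, so homotopy classes of paths form a group $\cG(W)$.
Let $[H]\in\cG(W)$ denote the class of a complete Hamiltonian $H$.
An element of $\cG(W)$ acts on $W$ by its endpoint.

\begin{lemma}\label{lem:group}
\begin{enumerate}
\item Pulling back a path by a smooth map $\sigma\colon[0,1]\to[0,1]$ which fixes $0$ and $1$ does not change its class.
\item If $\phi$ is represented by a path $g_t$ with density $a_t$, and $\psi$ by a path $h_t$, then $\psi^{-1}\phi\psi$ is represented by $h_1^{-1}g_th_1$ with density $a_t\circ h_1$.
\item If $F$ and $G$ are complete and time-independent and $\{F,G\}=0$, then $[F][G]=[F+G]$.
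The classes of constants are central.
\item The formula $\tilde\varphi_H\mapsto[H-\langle H\rangle]$ defines a homomorphism $\tHam(M)\to\cG(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), pull back the path by $(t,s)\mapsto(1-s)t+s\sigma(t)$.
For (ii), pull back the two-parameter family $h_u^{-1}g_th_u$ by $u=t+s(1-t)$.
Assertion (iii) follows from the product rule.

For (iv), consider a two-parameter family $g$ in $\Ham(M)$.
Let $\alpha$ be formed from the densities of its normalized Hamiltonians in the two directions.
Then $g^*\omega-\omega-d\alpha$ has the form $\kappa\,dt\wedge ds$.
This form is closed, so $\kappa$ is constant on $M$ for fixed $(t,s)$.
If $M$ is non-compact, then $\kappa$ has compact support.
If $M$ is closed, then $\kappa$ has mean zero, being a sum of a Poisson bracket and derivatives of normalized densities.
Hence $\kappa=0$, and homotopies in $\Ham(M)$ with fixed endpoints are homotopies in our sense.
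Finally, the class of a Hamiltonian depending only on time is determined by its integral.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

In this section we prove the results of Section \ref{sec:main}, except for Theorem \ref{thm:cot}.

\subsection{A substitute for spectral invariants}

\begin{definition}
For a non-empty subset $Z\subset W$ and $\phi\in\cG(W)$, we set
\[
c_Z(\phi)=\inf\int_0^1\sup_Za_t\,dt\ \in[-\infty,\infty],
\]
where the infimum is taken over the densities $a_t$ of all paths representing $\phi$.
\end{definition}

This number increases with $Z$, and it is less than $\infty$ if $Z$ is compact.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item $c_Z(\phi\psi)\leq c_Z(\phi)+c_Z(\psi)$ if both terms on the right are less than $\infty$.
\item $c_Z([H])\leq\sup_ZH$ for time-independent $H$, and $c_Z(\phi[b])=c_Z(\phi)+b$ for constants $b$.
\item $c_Z(\psi^{-1}\phi\psi)=c_{\psi(Z)}(\phi)$.
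\item If $K$ has compact support and $\varphi_K(Z)\cap\supp H=\emptyset$, then $c_Z([H])\leq2\max|K|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g_t$ and $h_t$ represent $\phi$ and $\psi$, with densities $a_t$ and $b_t$.
Reparametrize them monotonically so that $g$ is traversed during $[0,1/2]$ and $h$ during $[1/2,1]$.
This changes neither the classes nor the integrals.
The density $a_t\circ h_t+b_t$ of the product is then $a_t$ on the first half and $b_t$ on the second half.
This proves (i).

The density of a time-independent Hamiltonian is the Hamiltonian itself, and multiplication by a constant $b$ adds $b$ to densities.
This gives (ii).
Assertion (iii) follows from Lemma \ref{lem:group} (ii).

In (iv), the density of $H$ vanishes on $\varphi_K(Z)$.
Hence $c_Z([K]^{-1}[H][K])\leq0$ by (iii).
Since $c_Z([K]^{\pm1})\leq\max|K|$, the assertion follows from (i).
\end{proof}

The next lemma is the only source of lower bounds for $c_Z$.

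\begin{lemma}\label{lem:key}
Let $Z\subset W$ be compact, $X\subset W$ closed, and $H$ a complete time-independent Hamiltonian.
If
\[
c_Z([H])<\inf_XH,
\]
then $Z\times\TT^1$ is displaceable from $X\times\TT^1$ in $W\times T^*\TT^1$.
\end{lemma}

\begin{proof}
We may assume that $X\neq\emptyset$, so that $b=\inf_XH$ is a real number.
Choose a path $g_t$ representing $[H]$, with density $a_t$, and a smooth function $m(t)\geq\max_Za_t$ such that $\int_0^1m\,dt<b$.
The path $\gamma_t=(\varphi_H^t)^{-1}g_t$ is homotopic to the trivial path.
Since $H$ is preserved by its own flow, \eqref{eq:density} shows that the density of $\gamma$ is $a_t-H\circ\gamma_t$.

Let $\sigma\colon[0,1]\to[0,1]$ be smooth and non-decreasing, equal to $0$ near $0$ and to $1$ near $1$.
Take a homotopy from the trivial path to $\gamma$ and pull it back by $t=\sigma(\theta)$.
We obtain a Hamiltonian family $(\gamma_{\theta,s},\,A\,d\theta+A'\,ds)$ over $\TT^1\times[0,1]$.
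We define diffeomorphisms of $W\times T^*\TT^1$ by
\[
\Gamma_s(x,\theta,r)=\bigl(\gamma_{\theta,s}(x),\ \theta,\ r-A(\theta,s,x)\bigr).
\]
Then $\Gamma_0=\id$, and \eqref{eq:family} gives
\[
\Gamma^*(\omega+dr\wedge d\theta)=\omega+dr\wedge d\theta+d(A'\,ds).
\]
Hence $\{\Gamma_s\}$ is a Hamiltonian isotopy.

Let $z\in Z$ and write $\Gamma_1(z,\theta,0)=(x,\theta,r)$.
If $x\in X$, then
\[
r=\sigma'(\theta)\bigl(H(x)-a_{\sigma(\theta)}(z)\bigr)\geq\sigma'(\theta)\bigl(b-m(\sigma(\theta))\bigr)=:v(\theta).
\]
The number $\delta=\int_{\TT^1}v\,d\theta=b-\int_0^1m\,dt$ is positive.
The map $(x,\theta,r)\mapsto(x,\theta,r-v(\theta)+\delta)$ is Hamiltonian, because $(\delta-v)\,d\theta$ is exact.
After composing $\Gamma_1$ with it, every point of the image of $Z\times\TT^1$ which lies over $X$ satisfies $r\geq\delta$.
Thus this image is disjoint from $X\times\TT^1$.
Since $Z$ is compact, a cut-off completes the proof.
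\end{proof}

As a first consequence, a displaceable set becomes displaceable from every set after one stabilization.

\begin{lemma}\label{lem:all}
If a compact set $A\subset W$ is displaceable, then $A\times\TT^1$ is displaceable from $W\times\TT^1$ in $W\times T^*\TT^1$.
In particular, if $X,Y\subset M$ are compact and $Y$ is stably non-displaceable from $X$, then both $X$ and $Y$ are stably non-displaceable.
\end{lemma}

\begin{proof}
We may assume that $A\neq\emptyset$.
Let $\varphi_K$ displace $A$.
Choose $\chi\in C_c^\infty(W)$ which equals $1$ on $A$ and vanishes near $\varphi_K(A)$.
By Lemma \ref{lem:basic}, for large $t$,
\[
c_A([0])\leq c_A([t\chi])+c_A([-t\chi])\leq2\max|K|-t<0.
\]
Now apply Lemma \ref{lem:key} with $H=0$ and $X=W$.
The last assertion follows by taking $W=\widehat M_k$ and $A=X\times\TT^k$ or $A=Y\times\TT^k$.
\end{proof}

Taking the product with the identity defines a homomorphism $\cG(M)\to\cG(\widehat M_k)$, which we write as $\phi\mapsto\phi\times\id$.

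\begin{lemma}\label{lem:cost}
Let $Z\subset M$ be non-empty, $A\subset M$ closed, and $\varepsilon>0$.
Assume that a compactly supported Hamiltonian $K$ on $\widehat M_k$ satisfies
\[
\varphi_K(Z\times\TT^k)\cap\bigl(A\times\{|r|\leq\varepsilon\}\bigr)=\emptyset.
\]
Let $H$ be a Hamiltonian on $M$ with $\supp H\subset A$ which is either compactly supported, or complete and time-independent.
Then
\[
c_{Z\times\TT^k}([H]\times\id)\leq2\max|K|.
\]
\end{lemma}

\begin{proof}
Choose a smooth function $\rho(r)$ supported in $\{|r|\leq\varepsilon\}$ with $\rho(0)=1$.
The Hamiltonian $\rho H$ on $\widehat M_k$ is complete.
Indeed, in the first case it has compact support, and in the second case it is a function of the complete moment map $(H,r)$.
By Lemma \ref{lem:basic} (iv), $c_{Z\times\TT^k}([\rho H])\leq2\max|K|$.
By \eqref{eq:density}, the class $[\rho H]^{-1}([H]\times\id)$ is represented by a path with density $(1-\rho(r))\,H_t\circ\varphi_H^t$.
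This density vanishes on $\{r=0\}$.
The assertion follows from Lemma \ref{lem:basic} (i).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix a non-empty compact set $Y\subset M$.
For $\phi\in\cG(M)$, we set
\[
c^k(\phi)=c_{Y\times\TT^k}(\phi\times\id)\quad(k\geq0),\qquad c^\infty(\phi)=\inf_kc^k(\phi).
\]
A path on $\widehat M_k$ gives a path on $\widehat M_{k+1}$ with the same density.
Hence $c^{k+1}\leq c^k$, and $c^k$ is subadditive for all $0\leq k\leq\infty$.

Theorem \ref{thm:main} is the case $k=1$ of the following proposition.
When $k=\infty$, a hypothesis on $\TT^{k+1}$ is understood to hold for tori of all dimensions.

\begin{proposition}\label{prop:construction}
Let $1\leq k\leq\infty$, and assume that $Y\times\TT^{k+1}$ is non-displaceable.
Then the limit
\[
\zeta(H)=\lim_{t\to\infty}\frac{c^k([tH])}{t}
\]
is finite for every complete $H\in C^\infty(M)$, and it is subadditive on Poisson commuting functions.
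Moreover,
\begin{equation}\label{eq:bounds}
\inf_XH\leq\zeta(H)\leq\max_YH
\end{equation}
for every closed set $X$ such that $Y\times\TT^{k+1}$ is non-displaceable from $X\times\TT^{k+1}$.
The restriction of $\zeta$ to $C_c^\infty(M)$ extends to a partial symplectic quasi-state which is induced by a partial quasi-morphism.
\end{proposition}

\begin{proof}
Write $c=c^k$.

\textit{Step 1: homogenization.}
For finite $k$, apply Lemma \ref{lem:key} to the subsets $Y\times\TT^k$ and $X\times\TT^k$ of $\widehat M_k$.
Together with Lemma \ref{lem:basic} (ii), this gives
\begin{equation}\label{eq:cbounds}
\inf_XH\leq c([H])\leq\max_YH.
\end{equation}
The case $k=\infty$ follows by taking the infimum.
By assumption we may take $X=Y$, so $c([0])=0$.
Hence $c(\phi)\geq-c(\phi^{-1})>-\infty$ for all $\phi$, and
\[
-nc(\phi^{-1})\leq c(\phi^n)\leq nc(\phi).
\]
By subadditivity, the limit $\nu(\phi)=\lim_{n\to\infty}c(\phi^n)/n$ exists and is finite.
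It satisfies $\nu(\phi^n)=n\nu(\phi)$ for $n\geq0$, and $\nu(\phi[b])=\nu(\phi)+b$ for constants $b$.
It is subadditive on commuting elements.
It is also invariant under conjugation, because
\[
c(\psi^{-1}\phi^n\psi)\leq c(\phi^n)+c(\psi)+c(\psi^{-1}).
\]

The function $t\mapsto c([tH])$ is subadditive and locally bounded.
Hence the limit $\zeta(H)$ exists and equals $\nu([H])$, and $\zeta$ is semi-homogeneous.
Subadditivity on commuting functions follows from Lemma \ref{lem:group} (iii), and \eqref{eq:bounds} follows from \eqref{eq:cbounds}.

\textit{Step 2: stability.}
The element $(\phi\psi)^n$ is the product of $\phi^n$ and $n$ conjugates of $\psi$.
Therefore,
\begin{equation}\label{eq:conj}
\nu(\phi\psi)\leq\nu(\phi)+\sup_{\eta\in\cG(M)}c(\eta^{-1}\psi\eta)\leq\nu(\phi)+c_{M\times\TT^1}(\psi\times\id).
\end{equation}
Here the second inequality follows from $c\leq c^1$ and Lemma \ref{lem:basic} (iii).
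Let $F$ and $G$ be compactly supported, and take $\phi=[G]$ and $\psi=[G]^{-1}[F]$.
By \eqref{eq:density} and \eqref{eq:conj},
\begin{equation}\label{eq:stab}
\nu([F])-\nu([G])\leq\int_0^1\max_M(F_t-G_t)\,dt.
\end{equation}

\textit{Step 3: displaceable supports.}
Let $A\subset M$ be compact and displaceable.
By Lemma \ref{lem:all}, some element of $\Ham(\widehat M_1)$ moves $A\times\TT^1$ off $M\times\TT^1$.
Let $\varphi_K$ be its inverse.
The closed set $\varphi_K(M\times\TT^1)$ misses $A\times\TT^1$, and hence it misses $A\times\{|r|\leq\varepsilon\}$ for some $\varepsilon>0$.
Set $C=2\max|K|$.
Lemma \ref{lem:cost} with $Z=M$ gives
\[
c_{M\times\TT^1}([H]\times\id)\leq C\qquad\text{whenever }\supp H\subset A.
\]
These classes $[H]$ form a subgroup.
By Lemma \ref{lem:basic} (iii), the same bound holds for all their conjugates.
Thus, if $\psi$ is a product of $n$ such conjugates, then \eqref{eq:conj} applied to $\psi$ and $\psi^{-1}$ gives
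\begin{equation}\label{eq:defect}
|\nu(\phi\psi)-\nu(\phi)|\leq Cn\qquad\text{for all }\phi\in\cG(M).
\end{equation}
Taking $\phi$ to be the identity, we get $|\nu(\psi)|\leq Cn$.
Hence $|\nu(\phi\psi)-\nu(\phi)-\nu(\psi)|\leq2Cn$.
The roles of $\phi$ and $\psi$ can be exchanged, since $\nu(\phi\psi)=\nu(\psi\phi)$.
Moreover, $|\nu([H]^n)|\leq C$ for all $n$, and so
\begin{equation}\label{eq:vanish}
\nu([H])=0\qquad\text{whenever }\supp H\subset A.
\end{equation}

\textit{Step 4: the axioms.}
By Lemma \ref{lem:group} (iv), $\mu(\tilde\varphi_H)=\nu([H])-\langle H\rangle$ is a well-defined function on $\tHam(M)$.
By Steps 1--3, it is a partial quasi-morphism.

By \eqref{eq:stab}, $\zeta$ is Lipschitz on $C_c^\infty(M)$ for the uniform norm, and therefore extends to $C_c(M)$.
The extension satisfies Stability, Semi-homogeneity, Quasi-subadditivity, and \eqref{eq:bounds}.
Normalization holds with $K_\zeta=Y$ by \eqref{eq:bounds} for $X=Y$.
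Hamiltonian Invariance follows from Lemma \ref{lem:group} (ii) and the conjugation invariance of $\nu$.
Vanishing follows from \eqref{eq:vanish}, since a continuous function with displaceable support is a uniform limit of smooth functions with displaceable supports.
This completes the proofs of Proposition \ref{prop:construction} and Theorem \ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:onecircle}
Assume only that $Y\times\TT^1$ is non-displaceable, and take $k=0$.
Steps 1 and 2 remain valid, with $c_M(\psi)$ on the right of \eqref{eq:conj}.
The resulting functional satisfies \eqref{eq:bounds} and all axioms of Definition \ref{def:psqs} except possibly Vanishing.
By Lemma \ref{lem:basic} (iv), it still vanishes on functions whose supports are displaceable from $Y$.
The second circle is needed only in Step 3.
\end{remark}

\subsection{Proof of Theorem \ref{thm:exact}}

\begin{proof}
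Let $\zeta_Y$ be given by Proposition \ref{prop:construction} with $k=\infty$.
By \eqref{eq:bounds}, $Y$ is $\zeta_Y$-superheavy.

We call a closed set $A\subset M$ \textit{negligible} if $Y\times\TT^k$ is displaceable from $A\times\{|r|\leq\varepsilon\}$ for some $k$ and some $\varepsilon>0$.
Let $H\in C^\infty(M)$ be complete and supported in a negligible set.
By Lemma \ref{lem:cost}, $c^\infty([tH])$ is bounded above independently of $t$.
Hence
\begin{equation}\label{eq:negligible}
\zeta_Y(H)\leq0.
\end{equation}

(i) If $Y$ is stably non-displaceable from a compact set $X$, then $X$ is heavy by \eqref{eq:bounds}.
Otherwise, $X$ has a negligible compact neighborhood.
A smooth function supported in this neighborhood and equal to $1$ on $X$ satisfies \eqref{eq:negligible}, so $X$ is not heavy.

(ii) Write $\Sigma=\Sigma_Y(\Phi)$.
Clearly $\Sigma\subset\Phi(Y)$.
Let $y\notin\Sigma$.
Then, for some $k$ and some $\psi\in\Ham(\widehat M_k)$, the image of $\psi(Y\times\TT^k)$ under the map $(\Phi,r)$ misses $(y,0)$.
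This image is compact.
Hence $y$ has an open neighborhood $O_y$ such that $\Phi^{-1}(\overline{O_y})$ is negligible.
In particular, $\Sigma$ is closed, and hence compact.

We prove \eqref{eq:formula} for every smooth $f$.
Note that $f\circ\Phi$ is complete, since on each fiber of $\Phi$ its flow is a one-parameter subgroup of the $\RR^m$-action generated by $\Phi$.
For $y\in\Sigma$, \eqref{eq:bounds} with $X=\Phi^{-1}(y)$ gives $\zeta_Y(f\circ\Phi)\geq f(y)$.

Conversely, let $b$ be a real number such that $f<b$ on $\Sigma$.
The compact set $\Phi(Y)\cap\{f\geq b\}$ is disjoint from $\Sigma$.
Cover it by finitely many sets $O_{y_1},\ldots,O_{y_\ell}$.
Choose smooth functions $\chi_i\geq0$ supported in $O_{y_i}$ whose sum is at most $1$ everywhere and equals $1$ on this compact set.
Put $\chi_0=1-\sum_{i\geq1}\chi_i$ and $H_i=\bigl(\chi_i\cdot(f-b)\bigr)\circ\Phi$.
The functions $H_0,\ldots,H_\ell$ are complete and Poisson commute.
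Since $H_0\leq0$ on $Y$, \eqref{eq:bounds} gives $\zeta_Y(H_0)\leq0$.
For $i\geq1$, \eqref{eq:negligible} gives $\zeta_Y(H_i)\leq0$.
Therefore,
\[
\zeta_Y(f\circ\Phi)\leq b+\sum_{i=0}^\ell\zeta_Y(H_i)\leq b.
\]
If $\Sigma$ were empty, then $b$ would be arbitrary, which contradicts the finiteness of $\zeta_Y$.
Thus $\Sigma\neq\emptyset$, and \eqref{eq:formula} follows.
\end{proof}

\subsection{Proofs of Corollaries \ref{cor:iff}, \ref{cor:local}, and \ref{cor:closed}}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
The ``if'' part is Theorem \ref{thm:EP}.
Conversely, assume that $Y$ is stably non-displaceable from $X$.
By Lemma \ref{lem:all}, $Y$ is stably non-displaceable.
Hence Theorem \ref{thm:main} applies to the subsets $Y\times\TT^k$ and $X\times\TT^k$ of $\widehat M_k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:local}]
Assume that $Y=\Phi^{-1}(B)$ is stably non-displaceable.
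By Theorem \ref{thm:exact} (ii), there is a point $y\in\Sigma_Y(\Phi)\subset B$.
By Lemma \ref{lem:all}, the fiber $\Phi^{-1}(y)$ is stably non-displaceable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:closed}]
We first recall why $M$ is stably non-displaceable.
An isotopy displacing $M\times\TT^k$ has compact support.
Hence it can be transplanted to $M\times(S^2)^k$ for spheres of large area, with $\TT^k$ embedded as the product of the equators.
Its product with the identity then displaces $\Delta\times\TT^k$ in $(M,-\omega)\times M\times(S^2)^k$, where $\Delta$ is the diagonal.
This set is the fixed locus of an anti-symplectic involution of a closed symplectic manifold.
Such a fixed locus is non-displaceable by the Arnold--Givental conjecture, which is proved in full generality in \cite{BSWX}.
(If $\omega$ vanishes on $\pi_2(M)$, one can instead apply Gromov's theorem \cite{Gr} to the weakly exact Lagrangian $\Delta\times\TT^k$ in $(M,-\omega)\times\widehat M_k$.)

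Now apply Theorem \ref{thm:exact} with $Y=M$.
By Lemma \ref{lem:all}, $M$ is stably non-displaceable from a compact set $X$ if and only if $X$ is stably non-displaceable.
This proves the first assertion.
A superheavy set meets all heavy sets by Theorem \ref{thm:EP}.
Conversely, let $X$ meet all heavy sets, and let $H$ be smooth.
By \eqref{eq:formula}, the level set $H^{-1}(\zeta_M(H))$ is heavy, so it meets $X$.
Thus $\zeta_M(H)\leq\max_XH$, and this extends to continuous $H$ by Stability.
\end{proof}

\section{Proof of Theorem \ref{thm:cot}}\label{sec:cot}

In this section we deduce Theorem \ref{thm:cot} from Corollary \ref{cor:local} and the following proposition.

\begin{proposition}\label{prop:boundary}
If a compact set $X\subset T^*N$ contains $K_u$ for some $u\in C^\infty(\widetilde N)$, then its topological boundary $\partial X$ is stably non-displaceable.
\end{proposition}

Before proving it, we recall some facts about sheaves; see \cite{GS}, and \cite{As,Zh} for the setting of unbounded complexes.
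Fix a field $\FF$.
By a sheaf we mean an object of the derived category of sheaves of $\FF$-vector spaces on $N\times\RR$.
Let $(q,t;p,\tau)$ be coordinates on $T^*(N\times\RR)$, and let $\MS(F)$ be the microsupport of $F$.
The reduced microsupport $\RS(F)\subset T^*N$ is the closure of the set of points $(q,p/\tau)$ with $(q,t;p,\tau)\in\MS(F)$ and $\tau>0$.

Tamarkin's category $\cT$ is the quotient by the sheaves with microsupport in $\{\tau\leq0\}$.
It carries natural morphisms $F\to T_cF$ for $c\geq0$, where $T_c$ is the translation by $c$ in the variable $t$.
An object is \textit{torsion} if one of these morphisms vanishes.
In the quotient $\cT_\infty$ by the torsion objects, we have
\[
\Hom_{\cT_\infty}(F,G)=\varinjlim_c\Hom_{\cT}(F,T_cG).
\]
Inverse images along maps of the base $N$ induce functors between these categories.
We use three known results.
\begin{description}
\item[(S1)] If $F$ is not torsion and $\RS(F)$ is compact, then $\RS(F)$ is non-displaceable (\cite{Ta}; see also \cite{GS,As}).
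\item[(S2)] Let $\Lambda\subset T^*(N\times\RR)$ be a closed conic set containing the zero-section.
The inclusion of the sheaves with microsupport in $\Lambda$ has a left adjoint $L$ and a right adjoint $R$.
The cones of $RF\to F$ and $F\to LF$ have no microsupport in the interior of $\Lambda$ away from the zero-section \cite[Theorem 1.1]{Zh}.
\item[(S3)] If $\MS(F)\subset\{\|p\|\leq C\tau\}$ for some $C>0$, then the restrictions of $F$ to the lines $\{q\}\times\RR$ are mutually isomorphic modulo torsion.
This is the interleaving estimate of \cite{GS,AI}, applied along paths in $N$.
\end{description}
In (S1), the set $\RS(F)$ is in fact stably non-displaceable.
Indeed, the inverse image of $F$ on $N\times\TT^k\times\RR$ has reduced microsupport $\RS(F)\times\TT^k$.
It is not torsion, since it restricts to $F$ over a point of $\TT^k$.

\begin{proof}[Proof of Proposition \ref{prop:boundary}]
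Let $\Lambda$ be the union of the zero-section and the cone $\{\tau>0,\ (q,p/\tau)\in X\}$.
Since $X$ is compact, $\Lambda$ is closed and lies in $\{\|p\|\leq C\tau\}$ for some $C$.
Fix $q_0\in N$ and set $E=\FF_{\{q_0\}\times[0,\infty)}$.
This sheaf is left orthogonal to the sheaves with microsupport in $\{\tau\leq0\}$.
Hence morphisms from $E$ in $\cT$ are ordinary morphisms of sheaves, and $\Hom_{\cT_\infty}(E,E)=\FF$.

Let $F$ be the cone of the composition $RE\to E\to LE$.
By (S2), $\RS(F)\subset\partial X$.
By (S1), it is enough to show that $F$ is not torsion.
Assume the contrary.
Then $RE\to LE$ is an isomorphism in $\cT_\infty$, so $LE$ is a retract of $E$ in $\cT_\infty$.
The corresponding idempotent of $E$ is $0$ or $1$.
Thus $LE\cong E$ or $LE\cong0$ in $\cT_\infty$.

Assume that $LE\cong E$.
Then the restriction of $LE$ to $\{q\}\times\RR$ is torsion for $q\neq q_0$, and is not torsion for $q=q_0$.
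This contradicts (S3).

Assume that $LE\cong0$.
Let $\varpi\colon\widetilde N\times\RR\to N\times\RR$ be the covering map, and set $G=\varpi_*\FF_{\{t+u\geq0\}}$.
Locally, $G$ is a product of sheaves indexed by the sheets of the covering.
Each factor has microsupport in $\Lambda$, because $K_u\subset X$.
Hence $\MS(G)\subset\Lambda$.
With $n=\dim N$, adjunction gives
\[
\Hom(E,T_cG[n])\cong\prod_{\tilde q}\Hom\bigl(\FF_{[0,\infty)},\FF_{[c-u(\tilde q),\infty)}\bigr),
\]
where $\tilde q$ runs over the lifts of $q_0$.
The factor indexed by $\tilde q$ is $\FF$ for all $c\geq u(\tilde q)$, and its transition maps are isomorphisms in this range.
Hence some morphism $E\to T_cG[n]$ is non-zero in $\cT_\infty$.
On the other hand, this morphism factors through $LE$, since $\MS(T_cG)\subset\Lambda$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cot}]
A stably displaceable compact set has a stably displaceable compact neighborhood.
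Since $\Phi$ is proper, it follows that $\Sigma=\Sigma(\Phi)$ is closed.

Assume that all connected components of $\Sigma$ which meet $\Phi(K_u)$ are bounded.
A compact component of a locally compact Hausdorff space has a compact open neighborhood.
Hence the compact set $\Sigma\cap\Phi(K_u)$ is contained in a compact set $\Sigma_0\subset\Sigma$, possibly empty, which is open in $\Sigma$.
The compact set $\Sigma_0\cup\Phi(K_u)$ is disjoint from the closed set $\Sigma\setminus\Sigma_0$.
Thus it has a bounded open neighborhood $O\subset\RR^m$ with $\partial O\cap\Sigma=\emptyset$.

By Corollary \ref{cor:local}, $\Phi^{-1}(\partial O)$ is stably displaceable.
On the other hand, the compact set $X=\Phi^{-1}(\overline O)$ contains $K_u$, and $\partial X\subset\Phi^{-1}(\partial O)$.
This contradicts Proposition \ref{prop:boundary} and completes the proof of Theorem \ref{thm:cot}.
\end{proof}

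\begin{thebibliography}{BSWX}

\bibitem[AA]{AA} S.~Allais and P.-A.~Arlove, \textit{Spectral selectors and contact orderability}, arXiv:2309.10578.

\bibitem[As]{As} T.~Asano, \textit{Heavy subsets from microsupports}, arXiv:2404.15556.

\bibitem[AI]{AI} T.~Asano and Y.~Ike, \textit{Persistence-like distance on Tamarkin's category and symplectic displacement energy}, J. Symplectic Geom. \textbf{18} (2020).

\bibitem[BSWX]{BSWX} S.~Bai, E.~Shelukhin, Y.~Wang, and G.~Xu, \textit{A proof of the Arnold--Givental conjecture}, arXiv:2608.27242.

\bibitem[CFP]{CFP} K.~Cieliebak, U.~Frauenfelder, and G.~P.~Paternain, \textit{Symplectic topology of Ma\~n\'e's critical values}, Geom. Topol. \textbf{14} (2010).

\bibitem[CIPP]{CIPP} G.~Contreras, R.~Iturriaga, G.~P.~Paternain, and M.~Paternain, \textit{Lagrangian graphs, minimizing measures and Ma\~n\'e's critical values}, Geom. Funct. Anal. \textbf{8} (1998).

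\bibitem[ElP]{ElP} Y.~Eliashberg and L.~Polterovich, \textit{Partially ordered groups and geometry of contact transformations}, Geom. Funct. Anal. \textbf{10} (2000).

\bibitem[EP06]{EP06} M.~Entov and L.~Polterovich, \textit{Quasi-states and symplectic intersections}, Comment. Math. Helv. \textbf{81} (2006).

\bibitem[EP09]{EP09} M.~Entov and L.~Polterovich, \textit{Rigid subsets of symplectic manifolds}, Compos. Math. \textbf{145} (2009).

\bibitem[FOOO]{FOOO} K.~Fukaya, Y.-G.~Oh, H.~Ohta, and K.~Ono, \textit{Spectral invariants with bulk, quasi-morphisms and Lagrangian Floer theory}, Mem. Amer. Math. Soc. \textbf{260} (2019).

\bibitem[Gr]{Gr} M.~Gromov, \textit{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985).

\bibitem[GS]{GS} S.~Guillermou and P.~Schapira, \textit{Microlocal theory of sheaves and Tamarkin's non displaceability theorem}, in Homological Mirror Symmetry and Tropical Geometry, Springer, 2014.

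\bibitem[Ka]{Ka} M.~Kawasaki, \textit{Bavard's duality theorem on conjugation-invariant norms}, Pacific J. Math. \textbf{288} (2017).

\bibitem[KO]{KO} M.~Kawasaki and R.~Orita, \textit{Rigid fibers of spinning tops}, arXiv:1905.13112.

\bibitem[MSV]{MSV} C.~Y.~Mak, Y.~Sun, and U.~Varolgunes, \textit{A characterization of heaviness in terms of relative symplectic cohomology}, arXiv:2301.12625.

\bibitem[MVZ]{MVZ} A.~Monzner, N.~Vichery, and F.~Zapolsky, \textit{Partial quasi-morphisms and quasi-states on cotangent bundles, and symplectic homogenization}, J. Mod. Dyn. \textbf{6} (2012).

\bibitem[P98]{P98} L.~Polterovich, \textit{Hofer's diameter and Lagrangian intersections}, Internat. Math. Res. Notices (1998), no.~4.

\bibitem[SUV]{SUV} Y.~Sun, I.~Uljarevi\'c, and U.~Varolgunes, \textit{Contact big fiber theorems}, arXiv:2503.04277.

\bibitem[Ta]{Ta} D.~Tamarkin, \textit{Microlocal condition for non-displaceability}, in Algebraic and Analytic Microlocal Analysis, Springer, 2018.

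\bibitem[Us]{Us} M.~Usher, \textit{Observations on the Hofer distance between closed subsets}, Math. Res. Lett. \textbf{22} (2015).

\bibitem[Va]{Va} U.~Varolgunes, \textit{Mayer--Vietoris property for relative symplectic cohomology}, Geom. Topol. \textbf{25} (2021).

\bibitem[Zh]{Zh} B.~Zhang, \textit{Non-linear microlocal cut-off functors}, arXiv:2406.02725.

\end{thebibliography}

\end{document}
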